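\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\DeclareMathOperator{\Dir}{Dir}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\cl}{cl}
\newcommand{\OM}{\mathcal{O}}
\newcommand{\NM}{\mathcal{N}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\dt}{\,{\cdot}\,}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Lexicographic extensions and Euclideanness]{A Short Proof that
Lexicographic Extensions Preserve Euclideanness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hochst\"attler and Wilhelmi showed that the class of Euclidean oriented
matroids is closed under lexicographic extensions. We give a short proof of
their theorem.
\end{abstract}

\maketitle

\section{Introduction}

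An oriented matroid program $(\OM,g,f)$ is a combinatorial model of a linear
program. The element $g$ is the hyperplane at infinity, and the objective
function $f$ directs the edges of the arrangement \cite[Chapter~10]{BLSWZ}.
Since $f$ takes no numerical values, the resulting graph need not be acyclic,
as Edmonds and Fukuda \cite{Fukuda} discovered. By a theorem of Edmonds and
Mandel \cite{Mandel}, directed cycles are absent exactly if a parallel to $f$
can be drawn through every vertex. Such programs are called \emph{Euclidean},
and an oriented matroid is \emph{Euclidean} if all of its programs are.

A lexicographic extension imitates the addition of a vector
$p=e_1+\varepsilon e_2+\dots+\varepsilon^{k-1}e_k$ for small $\varepsilon>0$.
Motivated by vertex shellings, Hochst\"attler and Wilhelmi \cite{HW} proved
the following two theorems, which Wilhelmi \cite{Wilhelmi} then applied to
mutations. We are not aware of a proof other than theirs. Our purpose is to
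give a simpler one.

\begin{theorem}[\cite{HW}]\label{thm:first}
If $\OM'=\OM\cup p$ is a lexicographic extension of a Euclidean oriented
matroid $\OM$, then every program $(\OM',p,f)$ is Euclidean.
\end{theorem}

Section~\ref{sec:two} expresses the direction of an edge as a product of two
values of the chirotope. With this formula, and with $p$ in the role of the
objective function, Theorem~\ref{thm:first} takes a few lines
(Section~\ref{sec:three}). The main result concerns all programs of the
extension.

\begin{theorem}[\cite{HW}]\label{thm:main}
If $\OM$ is a Euclidean oriented matroid, then so is every lexicographic
extension of $\OM$.
\end{theorem}

Its proof is in Section~\ref{sec:four}. Two observations shorten it. First,
the lexicographic rule can also be applied \emph{after} a parallel to $f$ has
been added to $\OM$. This shows at once that a directed cycle in the extension
contains no cocircuit of $\OM$. It replaces the normalization of cycles in
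\cite{HW}, together with the Triangle Lemma and the Zero-Line Lemma. Second,
the same fact and an induction on $k$ keep the cycle off the hyperplane $e_1$.
This removes the indices of cocircuits and the analysis of index changes. Only
two kinds of edges remain, and each needs one sign computation.

Several ingredients are due to Hochst\"attler and Wilhelmi: the symmetry
between $f$ and $g$, the choice of a least index in Section~\ref{sec:three},
and the plan of moving a cycle to its ``corresponding'' cocircuits and to the
hyperplane at infinity. Our two kinds of edges are their constellation A and
their constellations B and AB. Treating directed cycles by Grassmann--Pl\"ucker
relations goes back at least to Richter-Gebert \cite{RG}. We assume no result
of \cite{HW}. Beyond basic facts on chirotopes and extensions, we use only the
theorem of Edmonds and Mandel, on which \cite{HW} relies as well.

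\section{Preliminaries}\label{sec:two}

Our reference for oriented matroids is \cite{BLSWZ}. Throughout, $\OM$ has
ground set $E$ and rank $r\ge2$; in smaller rank there are no edges and there
is nothing to prove. All extensions preserve the rank. We identify the signs
$-,0,+$ with $-1,0,1$ and write $z(X)$ for the zero set of a sign vector $X$.

\subsection{Brackets, old and new cocircuits}

We denote the chirotope by a bracket $[x_1\dots x_r]$. The letters $A,B,C$
stand for tuples. Elements may be \emph{signed}: replacing an entry $e$ by $-e$
negates a bracket, and $X_{-e}=-X_e$. A dot marks a variable entry, so
$[B\dt]$ is the sign vector $e\mapsto[Be]$. We need the description of
cocircuits by the chirotope and the three-term Grassmann--Pl\"ucker relation
\cite[Sections~3.5 and~3.6]{BLSWZ}.
\begin{itemize}
\item[(B1)] If the $(r-1)$-tuple $B$ is dependent, then $[B\dt]=0$. Otherwise
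$\pm[B\dt]$ are precisely the cocircuits that vanish on $B$.
\item[(B2)] If $X=[Ax\dt]$ and $Y=[Ay\dt]$, then
\[ [Axy]\,[Agf]=\sign(X_gY_f-X_fY_g)\qquad\text{unless } X_gY_f=X_fY_g\neq0. \]
\end{itemize}

We choose the chirotope of an extension $\OM\cup p$ so that it extends the
chirotope of $\OM$. We identify a cocircuit $[B\dt]$ of $\OM$ with the
cocircuit $[B\dt]$ of $\OM\cup p$ and call it \emph{old}. Any other cocircuit
$X$ of $\OM\cup p$ is \emph{new}. It has the form $\pm[Ap\dt]$, where $A$ is a
basis of $z(X)\cap E$.

\subsection{Directing steps}

A \emph{$g$-vertex} is a cocircuit $X$ with $X_g=+$. A \emph{step} is a pair
$(X,Y)$ of $g$-vertices, possibly equal, that vanish on a common independent
$(r-2)$-tuple $A$. By (B1) this means that
\[ X=[Ax\dt] \quad\text{and}\quad Y=[Ay\dt] \]
for suitable signed elements $x,y$. If $X\ne Y$, the \emph{direction}
$\Dir_{g,f}(X,Y)$ is the sign $Z_f$, where $Z$ is the cocircuit obtained by
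eliminating $g$ between $-X$ and $Y$. If $X=Y$, the direction is $0$.

\begin{lemma}\label{lem:dir}
For every step, $\Dir_{g,f}(X,Y)=[Axy]\,[Agf]$.
\end{lemma}

\begin{proof}
If $X=Y$, then $[Axy]=X_y=Y_y=0$. Let $X\neq Y$. Since $[Agx]=-X_g=-1$ and $Z$
vanishes on $A$ and $g$, (B1) gives $Z=\lambda[Ag\dt]$ with $Z_x=-\lambda\ne0$.
As $X_x=0$, elimination forces $Z_x=Y_x=-[Axy]$. So $\lambda=[Axy]$.
\end{proof}

In particular, reversing a step negates its direction, and a step keeps its
direction in every extension of $\OM$.

A \emph{closed walk} is a cyclic sequence of $g$-vertices in which consecutive
terms form steps. It is \emph{directed} in $(\OM,g,f)$ if all its steps have
direction $0$ or $+$ and at least one has direction $+$. The cocircuits
vanishing on $A$ form a line, that is, a contraction of rank~$2$. By inserting
the vertices of this line that lie between $X$ and $Y$, we can split any step
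into steps of the same direction with conformal ends. Hence a directed closed
walk exists if and only if the cocircuit graph $G_f$ has a directed cycle.

\begin{lemma}\label{lem:walk}
\begin{itemize}
\item[(i)] A step has direction $\sign(Y_f-X_f)$ unless $X_f=Y_f\neq0$.
\item[(ii)] Along a directed closed walk of $(\OM,g,f)$, the sign $X_f$ is a
constant $\sigma\neq0$.
\item[(iii)] Multiplying the vertices of such a walk by $\sigma$ and reversing
their order gives a directed closed walk of $(\OM,f,g)$.
\end{itemize}
\end{lemma}

\begin{proof}
Lemma~\ref{lem:dir} and (B2) give (i). So $X_f$ never decreases along a
directed closed walk and is therefore constant. If it were $0$, all directions
would be $0$. This proves (ii). For (iii), observe that
$\Dir_{f,g}(\sigma Y,\sigma X)=[Ayx][Afg]=\Dir_{g,f}(X,Y)$.
\end{proof}

By (ii), it does not matter for directed cycles whether $G_f$ is built from
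$\OM$ or from $\OM\setminus f$. A program is \emph{Euclidean} if it satisfies
the conditions of the next theorem.

\begin{theorem}[Edmonds and Mandel, see {\cite[10.5.2 and 10.5.5]{BLSWZ}}]
\label{thm:EM}
Let $g\ne f$, where $g$ is not a loop and $f$ is not a coloop of $\OM$. The
following are equivalent.
\begin{itemize}
\item[(E1)] $(\OM,g,f)$ has no directed closed walk.
\item[(E2)] For each $g$-vertex $V$ there is an extension $\OM\cup q$ in which
$V_q=0$ and $q$ is parallel to $f$, meaning that $Z_q=Z_f$ for all covectors
$Z$ with $Z_g=0$.
\end{itemize}
\end{theorem}

The triples excluded here satisfy (E1) trivially, and we call them Euclidean
too. By Lemma~\ref{lem:walk}\,(iii), $(\OM,g,f)$ is Euclidean if and only if
$(\OM,f,g)$ is. Since walks can be reversed, (E1) is not affected by replacing
$f$ with $-f$. It says that \emph{if $+$ and $-$ do not both occur among the
directions of a closed walk, then neither occurs}.

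\subsection{Lexicographic extensions}

Let $I=(e_1,\dots,e_k)$ be a sequence of signed elements of $E$. The
\emph{lexicographic extension} $\OM[I]=\OM\cup p$ of Las Vergnas
\cite[7.2.4]{BLSWZ} is defined by $Y_p=Y_{e_1}\circ\dots\circ Y_{e_k}$ for all
old cocircuits $Y$. The right side is the first nonzero term, or $0$ if there
is none. Equivalently,
\begin{equation}\label{eq:lex}
[Bp]=[Be_1]\circ\dots\circ[Be_k]\qquad\text{for all $(r-1)$-tuples $B$ in $E$.}
\end{equation}
We do not require $I$ to be independent; a term spanned by its predecessors has
no effect. For $k=0$ the element $p$ is a loop. From now on $\OM'=\OM[I]$.

\section{Proof of Theorem~\ref{thm:first}}\label{sec:three}

Only $k$ programs of $\OM$ have to be Euclidean.

\begin{theorem}\label{thm:objective}
Let $f\in E$, and let $(\OM,f,e_i)$ be Euclidean for $i=1,\dots,k$. Then
$(\OM',f,p)$, and hence $(\OM',p,f)$, is Euclidean.
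\end{theorem}

\begin{proof}
Suppose $(\OM',f,p)$ has a directed closed walk. By
Lemma~\ref{lem:walk}\,(ii), none of its vertices vanishes on $p$. So in each
step $X=[Ax\dt]$, $Y=[Ay\dt]$ the entries $A,x,y$ lie in $E$. Thus it is a
closed walk of $\OM$, and Lemma~\ref{lem:dir} and \eqref{eq:lex} give
\[ \Dir_{f,p}(X,Y)=[Axy]\,[Afp]
   =\Dir_{f,e_1}(X,Y)\circ\dots\circ\Dir_{f,e_k}(X,Y). \]
Let $j$ be the least index such that $\Dir_{f,e_j}$ is nonzero on some step.
Wherever $\Dir_{f,e_j}$ is nonzero, it agrees with $\Dir_{f,p}$ and so equals
$+$. Hence the walk is directed in $(\OM,f,e_j)$, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:four}

\subsection{Sketch of proof}

It remains to treat the programs $(\OM',g,f)$ with $g,f\in E$. We first show
that each vertex $X$ of a directed closed walk is new. So $X$ is the point in
which a line of $\OM$ crosses $p$. We slide $X$ along this line to the
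hyperplane $a=e_1$, and also to the hyperplane $g$. If the walk stays off $a$,
this gives two further closed walks. After possibly exchanging $f$ and $g$, we
read the first one in $(\OM,g,f)$ and in $(\OM',g,p)$, and the second one in
$(\OM',p,f)$. One of the three readings yields a directed closed walk, although
all three programs are known to be Euclidean. Finally, an induction on $k$
shows that the walk does stay off $a$.

\subsection{Directed closed walks avoid old cocircuits}

\begin{lemma}\label{lem:old}
If $(\OM,g,f)$ is Euclidean, then all vertices of a directed closed walk of
$(\OM',g,f)$ are new.
\end{lemma}

\begin{proof}
Suppose the walk has an old vertex $V$. We have $f\ne g$ and $V_g,V_f\ne0$, so
$g$ is not a loop and $f$ is not a coloop of $\OM$. Choose $\OM\cup q$ for $V$
as in (E2), and let
\[ \NM=(\OM\cup q)[I]=\OM\cup q\cup p. \]
By \eqref{eq:lex} we have $\NM\setminus q=\OM'$, so our walk is also a closed
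walk of $\NM$. Every sign vector $[Ag\dt]$ of $\NM$ restricts to a covector of
$\OM\cup q$ that vanishes on $g$. Hence $[Agq]=[Agf]$, and by
Lemma~\ref{lem:dir} the walk is directed in $(\NM,g,q)$. Now $V_q=0$
contradicts Lemma~\ref{lem:walk}\,(ii).
\end{proof}

\subsection{Sliding a walk along old lines}

Let $k\geq1$ and $a=e_1$. By \eqref{eq:lex},
\begin{equation}\label{eq:close}
[Ba]\in\{0,[Bp]\}\qquad\text{for all $(r-1)$-tuples $B$ in $E$.}
\end{equation}

\begin{prop}\label{prop:slide}
Let $(\OM,g,f)$, $(\OM',g,p)$ and $(\OM',f,p)$ be Euclidean. Then $(\OM',g,f)$
has no directed closed walk along which $X_a$ is a constant $\alpha\neq0$.
\end{prop}

\begin{proof}
Suppose $P$ is such a walk. By Lemma~\ref{lem:old} all its vertices are new, so
they vanish on $p$, and $p$ is not a loop. Since $P$ has a step with distinct
ends, $r\geq3$. Write a vertex of $P$ as $X=[A\dt p]$, where $A$ is a signed
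basis of $z(X)\cap E$, and put
\[ X^a=[A\dt a],\qquad X^g=-[A\dt g]. \]
Then
\[ X^a_p=-X_a=-\alpha \qquad\text{and}\qquad X^g_p=X_g=+. \]
So by (B1), $X^a$ and $X^g$ are cocircuits that do not depend on the choice of
$A$. Let $P^a$ and $P^g$ be the cyclic sequences of the $X^a$ and of the $X^g$.

For each step $(X,Y)$ of $P$ choose an independent $(r-2)$-tuple $Cp$ in
$z(X)\cap z(Y)$, and abbreviate $\br{uvw}=[Cuvw]$. There are signed elements
$x,y$ of $E$ with $X=\br{px\dt}$ and $Y=\br{py\dt}$. Taking $A=Cx$ for $X$ and
$A=Cy$ for $Y$, we get
\[ X^a=\br{ax\dt},\quad Y^a=\br{ay\dt},\qquad
   X^g=-\br{gx\dt},\quad Y^g=-\br{gy\dt}. \]
In particular $P^g$ is a closed walk of $p$-vertices. We write $d\in\{0,+\}$
for the direction of the step $(X,Y)$ under consideration. By
Lemma~\ref{lem:dir},
\begin{equation}\label{eq:d}
d=\br{pxy}\br{pgf},\qquad \Dir_{p,f}(X^g,Y^g)=\br{gxy}\br{gpf}.
\end{equation}

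\medskip\noindent
\textbf{Claim 1.} \emph{We have $X^g_f\neq0$, and $X^a$ does not vanish on both
$g$ and $f$.}

Since $Ag$ is independent, there is a signed element $e$ of $E$ such that
$V=[A\dt e]$ is a $g$-vertex. If $[Agf]=0$, then $(X,V)$ and $(V,X)$ are steps
of direction $0$. Inserting them into $P$ gives a directed closed walk through
the old vertex $V$, contrary to Lemma~\ref{lem:old}. So $X^g_f=[Agf]\ne0$. The
cocircuit $X^a$ vanishes on $A$ and cannot vanish on the whole basis $Agf$.

\medskip\noindent
\textbf{Claim 2.} \emph{We may assume that $X^a_g=+$ for all vertices $X$ of
$P$. Then $\br{axy}\br{agf}=0$ in every step.}

Let $\sigma$ be the constant value of $X_f$ on $P$. By \eqref{eq:close},
\[ X^a_g\in\{0,+\},\qquad X^a_f\in\{0,\sigma\},\qquad
   \br{axy}\br{agf}\in\{0,d\}\subseteq\{0,+\}. \]
By Claim~1, $X^a_g=0$ implies $X^a_f=\sigma$. If $X^a_g$ were not constant
along $P$, then $(X^a_g,Y^a_g)$ would be $(+,0)$ in one step and $(0,+)$ in
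another. By (B2), $\br{axy}\br{agf}$ would be $\sigma$ in the first and
$-\sigma$ in the second, which is impossible. So $X^a_g$ is constant. If it is
$0$, then $(\sigma X)^a_f=\sigma X^a_f=+$ for all $X$. In that case we pass to
the walk of Lemma~\ref{lem:walk}\,(iii) and exchange the names of $f$ and $g$,
which is allowed because the hypotheses are symmetric in $f$ and $g$.

Now $P^a$ is a closed walk of $g$-vertices of $\OM$. Its directions in the
Euclidean program $(\OM,g,f)$ are the signs $\br{axy}\br{agf}\geq0$, so they
all vanish.

\medskip
Call a step of $P$ \emph{short} if $\br{axy}=0$, that is, if $X^a=Y^a$. Call it
\emph{long} otherwise.

\medskip\noindent
\textbf{Claim 3.} \emph{We have}
\begin{align}
&\Dir_{p,f}(X^g,Y^g)=\alpha d
  &&\text{\emph{in a short step,}}\label{eq:short}\\
&X^g_f=Y^g_f\quad\text{\emph{and}}\quad\Dir_{g,p}(X^a,Y^a)=-X^g_f\,d
  &&\text{\emph{in a long step.}}\label{eq:long}
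\end{align}

In a short step, $\br{\dt xy}$ vanishes on $Cax$. By (B1),
$\br{\dt xy}=\mu X^a$ for some $\mu\in\{-,0,+\}$. Evaluating at $g$ and at $p$
gives $\br{gxy}=\mu$ and $\br{pxy}=-\alpha\mu$. Since $\br{gpf}=-\br{pgf}$,
equation \eqref{eq:short} follows from \eqref{eq:d}.

In a long step, $\br{pxy}=\br{axy}$ by \eqref{eq:close}, and $\br{agf}=0$ by
Claim~2. So $\br{\dt gf}$ vanishes on $Cga$. This tuple is independent, because
$\br{xga}=X^a_g=+$. By (B1), $\br{\dt gf}=\lambda\br{\dt ga}$ for some sign
$\lambda$. Evaluating at $x$, $y$ and $p$ gives
\[ X^g_f=\lambda,\qquad Y^g_f=\lambda,\qquad \br{pgf}=-\lambda\br{agp}. \]
By Claim~1, $\lambda\ne0$. Hence
$\Dir_{g,p}(X^a,Y^a)=\br{axy}\br{agp}=-\lambda d$, which proves
\eqref{eq:long}.

\medskip
We can now finish. The sign $\alpha X^g_f$ does not decrease in a short step,
by \eqref{eq:short} and Lemma~\ref{lem:walk}\,(i). It does not change in a long
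step, by \eqref{eq:long}. As $P$ is closed, $X^g_f$ has the same value
$\lambda\ne0$ for all its vertices.

Consider $P^a$ in the Euclidean program $(\OM',g,p)$. Its directions are $0$ in
the short steps and $-\lambda d$ in the long steps. They all lie in
$\{0,-\lambda\}$, so they all vanish. Thus every long step has $d=0$. Since
$\br{pxy}\neq0$ in such a step, \eqref{eq:d} gives $\br{pgf}=0$, and then
$\Dir_{p,f}(X^g,Y^g)=0$.

Therefore the equation in \eqref{eq:short} holds in \emph{every} step. So $P^g$
or its reverse is a directed closed walk of the Euclidean program $(\OM',p,f)$,
a contradiction.
\end{proof}

\subsection{The main theorem}

Again only a few programs of $\OM$ are involved.

\begin{theorem}\label{thm:local}
Let $g,f\in E$. Let $(\OM,g,f)$ be Euclidean, and let $(\OM,g,e_i)$ and
$(\OM,f,e_i)$ be Euclidean for $i=1,\dots,k$. Then $(\OM',g,f)$ is Euclidean.
\end{theorem}

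\begin{proof}
We use induction on $k$. For $k=0$ there are no new cocircuits, and
Lemma~\ref{lem:old} applies. Let $k\ge1$ and $a=e_1$, and suppose that
$(\OM',g,f)$ has a directed closed walk. We may assume that consecutive
vertices are conformal. By Theorem~\ref{thm:objective} and
Proposition~\ref{prop:slide}, $X_a$ is not a nonzero constant along the walk.
So some vertex $X$ has $X_a=0$. By Lemma~\ref{lem:old} it is new. Thus
$X=\pm[A\dt p]$ for a basis $A$ of $z(X)\cap E$, and $A$ spans $a$.

Now carry out the extension in two stages:
\[ \OM_1=\OM[(e_2,\dots,e_k)]=\OM\cup b,\qquad
   \NM=\OM_1[(a,b)]=\OM_1\cup p. \]
By \eqref{eq:lex} we have $\NM\setminus b=\OM'$, so the walk is also directed
in $(\NM,g,f)$. Since $A$ spans $a$, in $\NM$ we have
\[ [Aep]=[Aea]\circ[Aeb]=[Aeb]\qquad\text{for all } e\in E\cup b. \]
So $X$ restricts to the cocircuit $\pm[A\dt b]$ of $\OM_1$. In other words, $X$
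is old for the lexicographic extension $\NM$ of $\OM_1$. But $(\OM_1,g,f)$ is
Euclidean by induction, so this contradicts Lemma~\ref{lem:old}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\OM$ be Euclidean. A program $(\OM',g,f)$ is Euclidean by
Theorem~\ref{thm:objective} if $p\in\{g,f\}$, and by Theorem~\ref{thm:local}
otherwise.
\end{proof}

\section{Concluding Remarks}

Hochst\"attler and Wilhelmi also state their two theorems with hypotheses on
individual programs. Our Theorem~\ref{thm:local} is their Theorem~4.1 with its
fourth hypothesis omitted.

Their Theorem~3.1 assumes Euclideanness only for certain programs of the
contractions $\mathcal{K}_i=\OM/\{e_1,\dots,e_{i-1}\}$. We did not need this
version, but it can be read off from the proof of
Theorem~\ref{thm:objective}. By Lemma~\ref{lem:walk}, the signs
$X_{e_1},\dots,X_{e_j}$ are constant along the walk considered there, and
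$X_{e_j}\ne0$. Let $\tau=X_{e_i}$ be the first nonzero one. Then the walk lies
in $\mathcal{K}_i$, and $f\notin\cl(e_1,\dots,e_{i-1})$.
\begin{itemize}
\item If $i=j$, then $(\mathcal{K}_i,e_i,f)$ is not Euclidean, and in
particular $f\notin\cl(e_1,\dots,e_i)$.
\item If $i<j$, then $[Afe_i]=0$ in every step with $X\ne Y$. So $f=\pm e_i$ or
$f$ is not in general position. Moreover $[Ae_i\dt]=\tau[Af\dt]$ by (B1), whence
$\Dir_{e_i,e_j}(\tau X,\tau Y)=\tau\Dir_{f,e_j}(X,Y)$. Thus
$(\mathcal{K}_i,e_i,e_j)$ is not Euclidean.
\end{itemize}
These are the two possibilities that the hypotheses of
\cite[Theorem~3.1]{HW} exclude.

\begin{thebibliography}{9}

\bibitem{BLSWZ} \textsc{A.~Bj\"orner, M.~Las Vergnas, B.~Sturmfels, N.~White
and G.~M.~Ziegler}, \textit{Oriented Matroids}, 2nd ed., Encyclopedia of
Mathematics and its Applications 46, Cambridge University Press, 1999.

\bibitem{Fukuda} \textsc{K.~Fukuda}, \textit{Oriented Matroid Programming},
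Ph.D. thesis, University of Waterloo, 1982.

\bibitem{HW} \textsc{W.~Hochst\"attler and M.~Wilhelmi}, \textit{Lexicographic
Extensions preserve Euclideaness}, arXiv:2501.17287, 2025.

\bibitem{Mandel} \textsc{A.~Mandel}, \textit{Topology of Oriented Matroids},
Ph.D. thesis, University of Waterloo, 1982.

\bibitem{RG} \textsc{J.~Richter-Gebert}, \textit{Euclideaness and final
polynomials in oriented matroid theory}, Combinatorica 13 (1993), 259--268.

\bibitem{Wilhelmi} \textsc{M.~Wilhelmi}, \textit{Mutations and
(Non-)Euclideaness in oriented matroids}, arXiv:2501.12951, 2025.

\end{thebibliography}

\end{document}
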